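\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[Asymptotic profiles of the principal eigenvalue]{All asymptotic profiles of the principal eigenvalue of elliptic operators for large gradient advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the principal Neumann eigenvalue $\lambda(s)$ of
\[
-\Delta\varphi-2s\nabla m\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi,\quad x\in\Omega,
\]
can behave as $s\to+\infty$. Bai, Wang, Xu, Zhang and Zhou found a $C^1$ potential $m$ on a ball for which $\lambda(s)$ has no limit when $c$ is suitably chosen. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be any smooth bounded domain and $c$ any continuous function. We prove that a function equals $\lambda(s)+o(1)$ for some H\"older continuous $m$ if and only if it has the form $G(\ln^2s)+o(1)$, where $\min c\le G\le\max c$ and $G''\le k^2(G-\min c)$ for some $k>0$. If $k<(d-1)/8$, then $m$ can be taken in $C^\infty$. In particular, every closed subinterval of $[\min c,\max c]$ is the set of limit points of $\lambda(s)$ for a smooth potential. Moreover, $\lambda$ makes at most $O(\ln^2S)$ oscillations of a fixed size on $[1,S]$, and this order is sharp in every dimension. We apply the results to prescribe the pattern of persistence and extinction in a population model.
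\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behavior, as $s\to+\infty$, of the principal eigenvalue $\lambda(s)$ of the problem
\begin{equation}\label{EP}
\begin{cases}
-\Delta\varphi-2s\nabla m\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi,&x\in\Omega,\\
\nabla\varphi\cdot\mathbf n=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a smooth bounded domain in $\mathbb R^d$ with outer normal $\mathbf n$, and $c\in C(\bar\Omega)$. One has
\begin{equation}\label{var}
\lambda(s)=\min_{0\ne\varphi\in H^1(\Omega)}
\frac{\int_\Omega(|\nabla\varphi|^2+c\varphi^2)e^{2sm}}{\int_\Omega\varphi^2e^{2sm}},
\end{equation}
and we take \eqref{var} as the definition when the potential $m$ is only continuous. It shows that $\lambda(s)$ is continuous in $s$ and lies between $c_*=\min_{\bar\Omega}c$ and $c^*=\max_{\bar\Omega}c$.

Most work on large advection gives conditions under which the principal eigenvalue has a limit. Berestycki, Hamel and Nadirashvili \cite{BHN} did so for divergence-free drifts. For \eqref{EP}, Chen and Lou \cite{CL} showed that if all critical points of $m$ are nondegenerate, then $\lambda(s)$ tends to the least value of $c$ on the set of local maximum points of $m$. Degenerate potentials in one dimension were treated by Peng and Zhou \cite{PZ} and, under lower regularity, by Cano-Casanova et al.\ \cite{CLM}. Planar drifts that need not be gradients were studied by Liu, Lou and Zhou \cite{LLZ}.

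In the other direction, Bai, Wang, Xu, Zhang and Zhou \cite[Theorem 1.1]{BWXZZ} (see also \cite{BXZZ}) proved that the limit need not exist. In their example $\Omega$ is a ball and $m\in C^1$ is radial. The potential vanishes on an annulus and oscillates infinitely often next to it, and $c$ is radial and sufficiently large outside the annulus. Along two sequences, chosen inductively, $\lambda(s)$ tends to the Dirichlet and to the Neumann eigenvalue of the annulus. Zhang \cite{Z} recently gave a related $C^{1,1}$ example for the small diffusion limit in one dimension.

These examples leave open how far, how fast and in what manner $\lambda(s)$ can oscillate. Our aim is to describe all of its possible asymptotic behaviors. The answer is expressed in the variable $\tau=\ln^2s$. For $k>0$, let $\mathcal G_k$ be the set of continuous functions $G:\mathbb R\to[c_*,c^*]$ such that
\[
G''\le k^2(G-c_*)\quad\text{in the sense of distributions.}
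\]
The main result is the following classification, in which $o(1)$ refers to $s\to+\infty$ or $\tau\to+\infty$.

\begin{theorem}\label{main}
Let $d\ge2$ and $c\in C(\bar\Omega)$. For a function $F:[0,+\infty)\to\mathbb R$, the following are equivalent.
\begin{itemize}
\item[(i)] $\lambda(s)=F(\ln^2s)+o(1)$ for some H\"older continuous $m$.
\item[(ii)] $\lambda(s)=F(\kappa\ln^2s)+o(1)$ for some $m\in C^\infty(\bar\Omega)$ and some $\kappa>0$.
\item[(iii)] $F(\tau)=G(\tau)+o(1)$ for some $k>0$ and some $G\in\mathcal G_k$.
\end{itemize}
\end{theorem}

It follows from a quantitative statement.

\begin{theorem}\label{quant}
Let $c\in C(\bar\Omega)$ and $0<\alpha\le1$.
\begin{itemize}
\item[(i)] If $d\ge1$ and $m\in C^{0,\alpha}(\bar\Omega)$, then there is $G\in\mathcal G_k$, with $k=\frac{d+2}{2\alpha}$, such that
\begin{equation}\label{profile}
\lambda(s)=G(\ln^2s)+o(1).
\end{equation}
\item[(ii)] Let $d\ge2$ and $G\in\mathcal G_k$. If $k<\frac{d-1}{8\alpha}$, then \eqref{profile} holds for some $m\in C^{0,\alpha}(\bar\Omega)$. If $k<\frac{d-1}8$, then \eqref{profile} holds for some $m\in C^\infty(\bar\Omega)$.
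\end{itemize}
\end{theorem}

To count oscillations, fix $\ell_1<\ell_2$. Let $\mathcal N(S)$ be the largest $j$ for which there are $1\le s_1<s_1'<\dots<s_j<s_j'\le S$ with $\lambda(s_i)\le\ell_1$ and $\lambda(s_i')\ge\ell_2$ for all $i$.

\begin{corollary}\label{cor}
Let $c\in C(\bar\Omega)$.
\begin{itemize}
\item[(i)] Let $d\ge2$. If $f\in C^1([1,+\infty))$ takes values in $[c_*,c^*]$ and $f'(s)=o(s^{-1}\ln s)$, then $\lambda(s)-f(s)\to0$ for some $m\in C^\infty(\bar\Omega)$. In particular, every nonempty closed subinterval of $[c_*,c^*]$, including $[c_*,c^*]$ itself, is the set of limit points of $\lambda(s)$ for some $m\in C^\infty(\bar\Omega)$.
\item[(ii)] For $d\ge1$ and every H\"older continuous $m$, we have $\mathcal N(S)=O(\ln^2S)$. If $d\ge2$ and $c_*<\ell_1<\ell_2<c^*$, then $\liminf_{S\to+\infty}\mathcal N(S)/\ln^2S>0$ for some $m\in C^\infty(\bar\Omega)$.
\end{itemize}
\end{corollary}

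Theorem \ref{main} is false for $d=1$ (see Remark \ref{oneD}). Still, non-convergence occurs there for every nonconstant $c$, and the order $\ln^2S$ remains sharp.

\begin{theorem}\label{dim1}
Let $\Omega=(0,1)$ and let $c\in C([0,1])$ be nonconstant. There are $\ell_1<\ell_2$ with the following property. Let either $1<p<2$ and $l=\infty$, or $p=2$ and $l\in\mathbb N$. Then there are $m\in C^l([0,1])$ and $\kappa>0$ such that, with $s_n=\exp(\kappa n^{1/p})$, we have $\lambda(s_n)<\ell_1$ for large odd $n$ and $\lambda(s_n)>\ell_2$ for large even $n$.
\end{theorem}

\begin{remark}
The non-convergence of \cite[Theorem 1.1]{BWXZZ} therefore occurs with a $C^\infty$ potential, in every dimension, on every smooth bounded domain and for every nonconstant $c$. The constants in the two parts of Theorem \ref{quant} differ by a factor of at most $16$. We do not determine the exact set of profiles for a fixed exponent $\alpha$, or for $C^\infty$ with $\kappa=1$.
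\end{remark}

\begin{remark}
For $d\ge2$ our potentials contain a sequence of small traps, each of which works only in a short window of values of $s$. A trap is a ridge of $m$ whose height and width compete. That a change of width acts like a potential barrier is a classical idea in the physics of diffusion in channels; see Zwanzig \cite{Zw}. The proof of Theorem \ref{dim1} is instead a quantitative version of the alternation between Neumann and Dirichlet behavior introduced in \cite{BXZZ,BWXZZ}.
\end{remark}

Section \ref{S2} collects some elementary facts. Part (i) of Theorem \ref{quant} is proved in Section \ref{S3}. In Section \ref{S4} we study the two building blocks of our potentials, and in Section \ref{S5} we assemble them and complete the proofs. Section \ref{S6} deals with a population model.

\section{Preliminaries}\label{S2}

All results are trivial or void for constant $c$, and adding a constant to $c$ adds it to $\lambda(s)$. In Sections \ref{S2}--\ref{S5} we therefore assume
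\[
c_*=0<c^*.
\]

\subsection{Bounds for the principal eigenfunction}
Let $m\in C(\bar\Omega)$, and let $\varphi\ge0$ be a minimizer in \eqref{var} with $\int_\Omega\varphi^2e^{2sm}=1$. Then
\begin{equation}\label{weak}
\int_\Omega\big(\nabla\varphi\cdot\nabla\psi+(c-\lambda(s))\varphi\psi\big)e^{2sm}=0,\quad\forall\,\psi\in H^1(\Omega).
\end{equation}
We use the following consequences of the De Giorgi--Nash--Moser theory \cite[Theorems 8.17, 8.20 and 8.22]{GT}, which applies at $\partial\Omega$ after flattening and even reflection. The function $\varphi$ is continuous and positive on $\bar\Omega$. If $x\in\bar\Omega$, $r\le r_0(\Omega)$ and the oscillation of $sm$ on $\Omega\cap B_r(x)$ is at most $C_1$, then
\begin{equation}\label{moser}
\varphi(x)^2\le C(\Omega,c^*,C_1)\,r^{-d}\int_{\Omega\cap B_r(x)}\varphi^2 .
\end{equation}
Set
\[
\rho=\varphi^2e^{2sm},\qquad q=|\nabla\ln\varphi|^2+c,
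\]
so that $q\ge0$, $\int_\Omega\rho=1$ and $\int_\Omega q\rho=\lambda(s)$.

\begin{lemma}\label{bounds}
If $m\in C^{0,\alpha}(\bar\Omega)$, there is $C$ such that, for all large $s$,
\[
\max_{\bar\Omega}\rho\le Cs^{d/\alpha},\qquad\int_\Omega q\le Cs^{2/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $r=s^{-1/\alpha}$. The oscillation of $sm$ on balls of radius $2r$ is bounded independently of $s$, so \eqref{moser} gives the first bound. Taking $\psi=\zeta^2/\varphi$ in \eqref{weak} and using Young's inequality, we get
\[
\int_\Omega\zeta^2|\nabla\ln\varphi|^2e^{2sm}\le\int_\Omega(4|\nabla\zeta|^2+2c^*\zeta^2)e^{2sm}.
\]
With a standard cutoff $\zeta$ supported in $B_{2r}(x)$, this yields $\int_{\Omega\cap B_r(x)}q\le Cr^{d-2}$. Since $\Omega$ is covered by $Cr^{-d}$ balls of radius $r$, the second bound follows.
\end{proof}

\subsection{Properties of the classes $\mathcal G_k$}

\begin{lemma}\label{support}
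Let $G\in\mathcal G_k$ and $\tau\in\mathbb R$. There are $A,B\ge0$ with $A+B=G(\tau)$ such that $G(\tau+\sigma)\le Ae^{k\sigma}+Be^{-k\sigma}$ for all $\sigma\in\mathbb R$. In particular, $G$ is Lipschitz continuous with constant $kc^*$.
\end{lemma}

\begin{proof}
The distribution $\nu=k^2G-G''$ is a nonnegative measure. By variation of constants, there are real $A,B$ such that
\[
G(\tau+\sigma)=Ae^{k\sigma}+Be^{-k\sigma}-\frac1k\int\sinh(k|\tau+\sigma-\tau'|)\,\mathrm d\nu(\tau'),
\]
where the integral is over $(\tau,\tau+\sigma]$ or $(\tau+\sigma,\tau]$. This gives the inequality and $A+B=G(\tau)$. Since $G\ge0$, letting $\sigma\to\pm\infty$ shows that $A,B\ge0$. Hence $G(\tau+\sigma)\le e^{k|\sigma|}G(\tau)$, which implies the last assertion.
\end{proof}

\begin{lemma}\label{envelope}
Let $g:[0,+\infty)\to[0,c^*]$. Suppose that for large $\tau$ there are $A(\tau),B(\tau)\ge0$ with $A(\tau)+B(\tau)\le g(\tau)$ and
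\begin{equation}\label{asupport}
g(\tau+\sigma)\le A(\tau)e^{k\sigma}+B(\tau)e^{-k\sigma}+o(1)\quad\text{as }\tau\to+\infty,
\end{equation}
uniformly for $\sigma$ in bounded sets. Then $g=G+o(1)$ for some $G\in\mathcal G_k$.
\end{lemma}

\begin{proof}
Let $G$ be the pointwise infimum of the constant $c^*$ and of all functions $h(\tau)=Ae^{k\tau}+Be^{-k\tau}$ with $A,B\ge0$ and $h\ge g$ on $[0,+\infty)$. The inequalities
\[
h(\tau+\sigma)\le e^{k|\sigma|}h(\tau),\qquad h(\tau+\sigma)+h(\tau-\sigma)\le2\cosh(k\sigma)h(\tau)
\]
hold for each member of this family and pass to the infimum. By the first, $G$ is continuous. By the second, $G''\le k^2G$. Thus $G\in\mathcal G_k$ and $G\ge g$ on $[0,+\infty)$.

Given $\epsilon>0$, choose $T$ with $\epsilon e^{kT}\ge c^*$. For large $\tau$, the function $(A(\tau)+\epsilon)e^{k\sigma}+(B(\tau)+\epsilon)e^{-k\sigma}$ dominates $g(\tau+\sigma)$. This follows from \eqref{asupport} if $|\sigma|\le T$, and from the choice of $T$ otherwise. Hence $G(\tau)\le g(\tau)+2\epsilon$.
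\end{proof}

\subsection{A weighted inequality and a cutoff function}

\begin{lemma}\label{hardy}
Let $f>0$ be continuous on $[a,b]$, with $f(\xi)\le Qf(\xi')$ whenever $\xi\le\xi'$. Then
\[
\int_a^b(g-g(b))^2f\le Q(b-a)^2\int_a^b|g'|^2f,\quad\forall\,g\in H^1((a,b)).
\]
If instead $f(\xi)\le Qf(\xi')$ whenever $\xi\ge\xi'$, the same holds with $g(a)$ in place of $g(b)$.
\end{lemma}

\begin{proof}
Integrate $(g(\xi)-g(b))^2f(\xi)\le(b-a)f(\xi)\int_\xi^b|g'|^2\le Q(b-a)\int_a^b|g'|^2f$. The second case follows by reflection.
\end{proof}

We fix a nonincreasing $\chi\in C^\infty(\mathbb R)$ such that $\chi=1$ on $(-\infty,1]$, $0<\chi<1$ on $(1,2)$, $\chi=0$ on $[2,+\infty)$, and $\ln\chi$ is concave on $(-\infty,2)$. For example, take $\chi(z)=\int_z^\infty j$, where $j$ is the probability density on $(1,2)$ proportional to $\exp(-\frac1{z-1}-\frac1{2-z})$. Indeed $\ln j$ is concave, so $-\chi/\chi'=\int_0^\infty j(z+h)/j(z)\,\mathrm dh$ is nonincreasing on $(1,2)$.

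\section{The profile of $\lambda(s)$ for H\"older continuous $m$}\label{S3}

The idea is to use a power of the eigenfunction at $s$ as a test function at nearby values of the advection rate.

\begin{proof}[Proof of Theorem \ref{quant} (i)]
Let $k=\frac{d+2}{2\alpha}$ and $g(\tau)=\lambda(e^{\sqrt\tau})$. It suffices to verify the hypothesis of Lemma \ref{envelope}. Write $L=\ln s$ and $\tau=L^2$, and let $\varphi,\rho,q$ correspond to $s$. For $\sigma$ in a bounded set, define $\epsilon$ by $\ln^2((1+\epsilon)s)=\tau+\sigma$. Then $2L\epsilon=\sigma+O(1/L)$.

Put $H=\int_\Omega\rho\ln\rho$ and $W=\ln\rho-H$. By Jensen's inequality and Lemma \ref{bounds},
\[
-\ln|\Omega|\le H\le\frac d\alpha L+C,\qquad\int_\Omega\rho^{1+\epsilon}\ge e^{\epsilon H}.
\]
We test \eqref{var} at $(1+\epsilon)s$ with $\varphi^{1+\epsilon}$. Since $c\ge0$, we obtain
\begin{equation}\label{power}
g(\tau+\sigma)\le(1+|\epsilon|)^2\frac{\int_\Omega q\rho^{1+\epsilon}}{\int_\Omega\rho^{1+\epsilon}}
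\le(1+|\epsilon|)^2\int_\Omega q\rho\,e^{\epsilon W}.
\end{equation}

Let $\rho_0=s^{-2/\alpha}/L$. Because $\epsilon\ln\rho_0$ and $\epsilon H$ are bounded, Lemma \ref{bounds} gives
\[
\int_{\{\rho<\rho_0\}}q\rho\,e^{\epsilon W}\le\rho_0^{1+\epsilon}e^{-\epsilon H}\int_\Omega q=O(1/L).
\]
On $\{\rho\ge\rho_0\}$ we have $|W|\le\ell:=2kL+\ln L+C$. By convexity, on this set,
\[
e^{\epsilon W}\le\frac{\ell+W}{2\ell}e^{\epsilon\ell}+\frac{\ell-W}{2\ell}e^{-\epsilon\ell}.
\]
Define
\[
A(\tau)=\int_{\{\rho\ge\rho_0\}}\frac{\ell+W}{2\ell}\,q\rho,\qquad
B(\tau)=\int_{\{\rho\ge\rho_0\}}\frac{\ell-W}{2\ell}\,q\rho .
\]
These numbers are nonnegative and independent of $\sigma$, and their sum is at most $g(\tau)$. Since $\epsilon\ell=k\sigma+o(1)$, \eqref{asupport} follows from \eqref{power}.
\end{proof}

\section{Two types of potential}\label{S4}

Throughout this section $d\ge2$.

\subsection{A temporary trap}
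Write points of $\mathbb R^d$ as $(\xi,y)\in\mathbb R\times\mathbb R^{d-1}$, and let
\[
K=\{|\xi|<3,\ |y|<3\},\qquad K'=\{|\xi|<4,\ |y|<4\}.
\]
Put $\beta_\pm(\xi)=1-\chi(\pm2\xi)$ and $\beta=\beta_+-\beta_-$. Thus $\beta_\pm=0$ for $\pm\xi\le\frac12$, $\beta_\pm=1$ for $\pm\xi\ge1$, and $0<\beta_\pm<1$ in between. The trap depends on a large number $M$, on $P_+,P_-\in[0,M/2]$, and on a truncation level $D\in\{2M^2,+\infty\}$. Define its depth and width by
\[
b(\xi)=M(2-\beta),\qquad
w(\xi)=M^{-3}\exp\Big(-\frac{M(1+\beta)+P_+\beta_++P_-\beta_-}{d-1}\Big),
\]
and set
\begin{equation}\label{V}
V(\xi,y)=-\min\Big\{D,\ \chi(|\xi|-1)\,\chi(|y|^2)\Big(b(\xi)+\frac{|y|^2}{w(\xi)^2}\Big)\Big\}.
\end{equation}
Then $V\le0$, $V=0$ outside $K$, $V$ is Lipschitz, and $V$ is smooth if $D=+\infty$. For $t>0$ let
\[
\gamma_\pm=e^{\pm M(t-1)-P_\pm},\qquad\gamma(t)=\gamma_++\gamma_- .
\]
Direct substitution gives
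\begin{equation}\label{key}
w^{d-1}e^{-tb}=Z\gamma_+^{\beta_+}\gamma_-^{\beta_-},\qquad Z=M^{-3(d-1)}e^{-M-2tM}.
\end{equation}
The graph of $V$ has a ridge along the $\xi$-axis which rises and narrows to the right, and \eqref{key} is proportional to the weight of its cross-section. For $t$ close to $1$ the two effects cancel and leave a room with two passages of conductances $\gamma_\pm$. For other $t$, one passage is wide open.

In this subsection $C$ denotes constants depending only on $d$ and $\chi$. The symbol $o(1)$ refers to $M\to+\infty$ and is uniform in all other parameters and functions.

\begin{proposition}\label{trap}
For $M$ large and every $t>0$, the following hold.
\begin{itemize}
\item[(a)] If $\gamma(t)\ge1/M$, then $\int v^2e^{tV}\le CM^2\int|\nabla v|^2e^{tV}$ for all $v\in H_0^1(K')$.
\item[(b)] If $\gamma(t)<1/M$, then for all $v\in H_0^1(K')$,
\[
\gamma(t)\int_{K'}v^2e^{tV}\le\int_K|\nabla v|^2e^{tV}+o(1)\int_{K'}|\nabla v|^2e^{tV}.
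\]
\item[(c)] If $\gamma(t)<1/M$, then $|t-1|<\frac12$, and there is $0\ne v\in H_0^1(K)$ with $\int|\nabla v|^2e^{tV}\le(1+o(1))\gamma(t)\int v^2e^{tV}$.
\end{itemize}
\end{proposition}

We first record some properties of $b$ and $w$. Both are nonincreasing, and both are constant on each of the half-lines $\pm\xi\ge1$. Moreover,
\[
M\le b\le3M,\qquad e^{-3M}\le w\le M^{-3},\qquad|w'|\le CMw .
\]
We use the coordinates $(\xi,u)$ with $y=w(\xi)u$, and write $\hat v(\xi,u)=v(\xi,w(\xi)u)$. Then
\begin{equation}\label{coord}
e^{tV}\mathrm d\xi\,\mathrm dy=f_u(\xi)\,\mathrm d\xi\,\mathrm du,\qquad
|\partial_\xi\hat v|^2\le(1+CM^2|y|^2)|\nabla v|^2,
\end{equation}
where $f_u(\xi)=w^{d-1}e^{tV(\xi,wu)}$. In the tube
\[
\mathcal T=\{|\xi|<2,\ |u|<M\}
\]
we have $|y|\le M^{-2}$ and $V=-b-|u|^2$. In (a) and (b) we may assume $v\in C_c^\infty(K')$.

\begin{lemma}[Upper estimate]\label{Lc}
Assertion {\rm(c)} holds.
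\end{lemma}

\begin{proof}
Since $\gamma_\pm<1$ and $P_\pm\le M/2$, we have $|t-1|<\frac12$. Hence $Z':=Z\int_{|u|<M}e^{-t|u|^2}\mathrm du\ge e^{-5M}$. Let $g(z)=\min\{1,(2-|z|)_+\}$ and $v=g(\xi)g(2|y|)$. On $\mathcal T$ we have $v=g(\xi)$, so \eqref{key} gives
\[
\int_{\mathcal T}|\nabla v|^2e^{tV}=Z'\gamma(t),\qquad\int_{\mathcal T}v^2e^{tV}\ge Z'.
\]
Almost everywhere on the rest of the support of $v$ we have $V\le-M^2$. This set contributes at most $Ce^{-M^2/2}$ to $\int|\nabla v|^2e^{tV}$. That is $o(1)Z'\gamma(t)$, because $\gamma(t)\ge\sqrt{\gamma_+\gamma_-}\ge e^{-M/2}$.
\end{proof}

\begin{lemma}[Lower estimate for $t\le\frac12$]\label{Lsmall}
If $0<t\le\frac12$, then $\gamma(t)\ge1$ and {\rm(a)} holds.
\end{lemma}

\begin{proof}
Here $\gamma_+\le1\le\gamma_-$. Fix any $u\in\mathbb R^{d-1}$ and let $h(\xi)=\chi(|\xi|-1)\chi(w^2|u|^2)\in[0,1]$. On $[-4,2]$ the function $h$ is nondecreasing, so $(h(b+|u|^2))'\ge hb'\ge b'$. Since $b'\le0$, this lower bound persists almost everywhere after truncation at the level $D$. By \eqref{key},
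\[
(\ln f_u)'\le(d-1)(\ln w)'-tb'=\beta_+'\ln\gamma_++\beta_-'\ln\gamma_-\le0\quad\text{a.e. on }[-4,2].
\]
On $[2,4]$, $b$ and $w$ are constant and $h$ is nonincreasing, so $f_u$ is nondecreasing. As $\hat v(\pm4,u)=0$, Lemma \ref{hardy} on the two intervals gives $\int\hat v^2f_u\,\mathrm d\xi\le36\int|\partial_\xi\hat v|^2f_u\,\mathrm d\xi$. Now integrate in $u$ and use \eqref{coord}, with $|y|<4$ on the support of $v$.
\end{proof}

\begin{lemma}[Reduction to the tube]\label{Ltube}
If $t\ge\frac12$, then
\[
\int_{K'}v^2e^{tV}\le\Big(1+\frac1M\Big)\int_{\mathcal T}v^2e^{tV}+C\int_{K'}|\nabla v|^2e^{tV}.
\]
\end{lemma}

\begin{proof}
For fixed $y$, $V$ is nondecreasing in $|\xi|$ on each of the intervals $2\le\pm\xi\le4$. Lemma \ref{hardy} thus bounds the integral over $\{|\xi|\ge2\}$ by $4\int|\nabla v|^2e^{tV}$.

Now fix $|\xi|<2$ and a unit vector $\omega\in\mathbb R^{d-1}$. Put $g(r)=v(\xi,r\omega)$, $f(r)=r^{d-2}e^{tV(\xi,r\omega)}$ and $E=\int_0^4|g'|^2f$. The function $z\mapsto\chi(z)(b+z/w^2)$ is log-concave on $[0,2)$. Hence $r\mapsto V(\xi,r\omega)$ is nonincreasing up to its first minimum point $r_*$ and nondecreasing afterwards. Note that $Mw<r_*<\sqrt2$ and that $V=-b-r^2/w^2$ for $r\le\min\{1,r_*\}$.

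On $[r_*,4]$ the weight $f$ is nondecreasing, so $\int_{r_*}^4g^2f\le16E$. On $[Mw/2,\min\{1,r_*\}]$ we have $r(\ln f)'=d-2-2tr^2/w^2<0$. It follows that $f(r)\le2^df(r')$ for $Mw/2\le r'\le r\le r_*$. Let $J=[Mw/2,(M/2+1)w]$, and let $a$ be a minimum point of $g^2$ on $J$. Lemma \ref{hardy} on $[a,r_*]$ gives
\[
\int_{Mw}^{r_*}g^2f\le CE+2g(a)^2\int_{Mw}^{r_*}f\le CE+\frac{2\int_{Mw}^{r_*}f}{\int_Jf}\int_Jg^2f .
\]
Here $\int_{Mw}^{r_*}f\le Ce^{-tb-tM^2}$ and $\int_Jf\ge w^{d-1}e^{-tb-tM^2/2}$. The fraction is therefore at most $Ce^{3dM-M^2/4}\le1/M$. Since $J\subset[0,Mw]$, integration in $\omega$ (a sum if $d=2$) and in $\xi$ completes the proof.
\end{proof}

\begin{lemma}[Lower estimate for $t\ge\frac12$]\label{Llarge}
Assertions {\rm(a)} and {\rm(b)} hold for $t\ge\frac12$.
\end{lemma}

\begin{proof}
Fix $|u|<M$, and write $g=\hat v(\cdot,u)$ and $\gamma=\gamma(t)$. By \eqref{coord}, $|g'|^2\le(1+o(1))|\nabla v|^2$. By \eqref{key}, $f_u=Ze^{-t|u|^2}f$, where
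\[
f(\xi)=\gamma_+^{\beta_+}\gamma_-^{\beta_-}\exp\big(t(1-\chi(|\xi|-1))(b+|u|^2)\big).
\]
Thus $f=\gamma_+^{\beta_+}\gamma_-^{\beta_-}$ on $[-2,2]$. For $2\le\pm\xi\le4$, $f$ is nondecreasing in $|\xi|$ and
\[
f\ge\gamma_\pm e^{M(1-\chi(|\xi|-1))/2}.
\]
We use only these properties, which are symmetric under reflection, so we may assume $\gamma_+\ge\gamma_-$. Then $\gamma_+\ge\gamma/2$, and $\gamma_-\le1$ because $\gamma_+\gamma_-\le1$. In particular $f$ is nondecreasing on $[-2,\frac12]$, equals $1$ on $[-\frac12,\frac12]$, and passes monotonically from $1$ to $\gamma_+$ on $[\frac12,2]$.

\textbf{Case 1.} $\gamma\ge1/M$.
Then $f(\xi)\le2Mf(\xi')$ for $-2\le\xi\le\xi'\le4$. Lemma \ref{hardy} gives $\int_{-2}^2g^2f\le72M\int_{-2}^4|g'|^2f$. Integrating in $u$ and using Lemma \ref{Ltube}, we obtain (a).

\textbf{Case 2.} $\gamma<1/M$.
Let $\tilde f=f$ for $|\xi|<3$ and $\tilde f=f/M$ for $3\le|\xi|\le4$. Set
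\[
\mathcal E=\int_{-4}^4|g'|^2\tilde f,\qquad R_+(\xi)=\int_\xi^4\frac1{\tilde f},\qquad R_-(\xi)=\int_{-4}^\xi\frac1{\tilde f}.
\]
Since $g(\pm4)=0$, the Cauchy--Schwarz inequality on both sides of $\xi$ gives
\begin{equation}\label{CS}
g(\xi)^2\Big(\frac1{R_+(\xi)}+\frac1{R_-(\xi)}\Big)\le\mathcal E .
\end{equation}
By dominated convergence,
\[
\gamma_+R_+(-\tfrac12)\le\int_{-1/2}^2M^{-(1-\beta_+)}\mathrm d\xi+\int_2^3e^{-M(1-\chi(\xi-1))/2}\mathrm d\xi+Me^{-M/2}=1+o(1).
\]
In the same way $\gamma_-R_-(\frac12)\le1+o(1)$. Hence \eqref{CS} yields
\[
\gamma g^2f\le(1+o(1))\mathcal E\quad\text{for }|\xi|\le\tfrac12.
\]
For $\frac12<|\xi|<2$ we have $f(\xi)\le M^{-\beta_+(|\xi|)}$. We also have $f(\xi)R_+(\xi)\le2+f(\xi)R_+(-\frac12)$, because $f$ is nondecreasing on $[-2,-\frac12]$. Therefore
\[
\gamma g^2f\le\gamma fR_+\mathcal E\le\big(2M^{-1}+3M^{-\beta_+(|\xi|)}\big)\mathcal E\quad\text{for }\tfrac12<|\xi|<2,
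\]
and the integral of the right side over this set is $o(1)\mathcal E$. So $\gamma\int_{-2}^2g^2f\le(1+o(1))\mathcal E$. Integration in $u$ gives
\[
\gamma\int_{\mathcal T}v^2e^{tV}\le(1+o(1))\Big(\int_K|\nabla v|^2e^{tV}+\frac1M\int_{K'}|\nabla v|^2e^{tV}\Big).
\]
Together with Lemma \ref{Ltube} and $\gamma<1/M$, this proves (b).
\end{proof}

Lemmas \ref{Lc}, \ref{Lsmall} and \ref{Llarge} prove Proposition \ref{trap}.

\subsection{A background potential}
The second potential drives mass to a prescribed point and leaves a flat region in which the traps can be placed.

\begin{proposition}\label{back}
Let $x_0\ne x_1$ be points of $\bar\Omega$ and let $\Lambda>0$. There is $m_0\in C^\infty(\bar\Omega)$, vanishing near $x_0$, with the following property. For every neighborhood $U$ of $x_1$ in $\bar\Omega$ and every $\epsilon>0$, we have for all large $s$
\begin{equation}\label{backineq}
\Lambda\int_{\Omega\setminus U}\psi^2e^{2sm_0}\le\int_\Omega|\nabla\psi|^2e^{2sm_0}+\epsilon\int_U\psi^2e^{2sm_0},\quad\forall\,\psi\in H^1(\Omega).
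\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct a smooth symmetric matrix field $0<\mathbf A\le I$ on $\bar\Omega$ and $N\in C^\infty(\bar\Omega\setminus\{x_1\})$ with $N(x_0)=0$ such that, away from $x_1$,
\begin{equation}\label{N}
\dive(\mathbf A\nabla N)=1,\qquad\mathbf A\nabla N\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad\lim_{x\to x_1}N(x)=+\infty.
\end{equation}
Let $\Phi$ be a smooth chart which maps a neighborhood of $x_1$ in $\bar\Omega$ onto a ball or a half-ball centered at $\Phi(x_1)=0$. Choose $\mathbf A$ equal near $x_1$ to a small constant multiple of $|\det D\Phi|(D\Phi^TD\Phi)^{-1}$. Choose $N_0\in C^\infty(\bar\Omega\setminus\{x_1\})$ equal near $x_1$ to $-\ln|\Phi|$ if $d=2$, and to $|\Phi|^{2-d}$ if $d\ge3$. Then $f_0=\dive(\mathbf A\nabla N_0)$ and $g_0=\mathbf A\nabla N_0\cdot\mathbf n$ vanish near $x_1$. By the divergence theorem, $\int_\Omega f_0-\int_{\partial\Omega}g_0$ is the flux of $\mathbf A\nabla N_0$ towards $x_1$ through a small surface $\{|\Phi|=r\}$, which is positive. After multiplying $N_0$ by a positive constant, we may assume that it equals $|\Omega|$. The problem $\dive(\mathbf A\nabla N_1)=1-f_0$, $\mathbf A\nabla N_1\cdot\mathbf n=-g_0$ then has a solution $N_1\in C^\infty(\bar\Omega)$. Take $N=N_0+N_1+\text{const}$.

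\textbf{Step 2.} Definition of $m_0$.
Let $\delta=1/(5\Lambda)$. Choose $\Psi_j\in C^\infty(\mathbb R)$, $j\ge1$, with $\Psi_j(0)=0$, such that each $\Psi_j'\ge0$ has compact support in $\{|z|>\delta\}$ and the sets $\{\Psi_j'>0\}$ cover $\{|z|>\delta\}$. Each $\Psi_j(N)$ is constant near $x_1$, hence smooth on $\bar\Omega$. If $\epsilon_j>0$ decrease fast enough, the series $\Psi=\sum\epsilon_j\Psi_j$ and $m_0=\sum\epsilon_j\Psi_j(N)$ converge in every $C^l$ norm. Thus $m_0=\Psi(N)\in C^\infty(\bar\Omega)$, where $\Psi=0$ on $[-\delta,\delta]$ and $\Psi'>0$ elsewhere.

\textbf{Step 3.} Proof of \eqref{backineq}.
We use the classical lower bound by a vector field (cf.\ \cite{H}). If $X$ is smooth and $X\cdot\mathbf n=0$ on $\partial\Omega$, integrating $\dive(X\psi^2e^{2sm_0})$ and using Young's inequality gives
\[
\int_\Omega|\nabla\psi|^2e^{2sm_0}\ge\int_\Omega(\dive X+2sX\cdot\nabla m_0-|X|^2)\psi^2e^{2sm_0}.
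\]
Choose $R>2\delta$ with $\{N>R\}\subset U$. Let $\theta\ge0$ be smooth, with $\theta(z)=1/(3\delta-z)$ on $[-2\delta,2\delta]$, $\theta\ge\Lambda$ on $(-\infty,R]$, and $\theta=0$ on $[R+1,+\infty)$. For $X=\theta(N)\mathbf A\nabla N$, \eqref{N} and $\mathbf A\le I$ give
\[
\dive X+2sX\cdot\nabla m_0-|X|^2\ge\theta(N)+h_s(N)\,\mathbf A\nabla N\cdot\nabla N,\qquad h_s=\theta'-\theta^2+2s\theta\Psi'.
\]
Since $\theta'=\theta^2$ on $[-2\delta,2\delta]$, we have $h_s\ge0$ on $[\min N,R]$ for large $s$. On $[R,R+1]$ the negative part of $h_s$ decreases to $0$ pointwise as $s\to+\infty$, because $\theta'=0$ wherever $\theta=0$. The convergence is uniform by Dini's theorem. As $\nabla N$ is bounded on $\{N\le R+1\}$, \eqref{backineq} follows.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proof of Theorem \ref{quant} (ii)}
We place one trap for each of a sequence of support functions of $G$, and show that $\lambda(s)$ follows their lower envelope. The proof has five steps.

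\textbf{Step 1.} Construction of $m$.

The shell $\Sigma=K'\setminus\bar K$ is a connected Lipschitz domain, since $d\ge2$. Fix $\zeta\in C_c^\infty(K')$ with $\zeta=1$ on $K$. For $\psi\in H^1(K')$, let $v=\zeta(\psi-\bar\psi)$, where $\bar\psi$ is the mean of $\psi$ over $\Sigma$. By the Poincar\'e inequality there is $C_0$ such that
\begin{equation}\label{ext}
\int_\Sigma\big(|\nabla v|^2+|\nabla(\psi-v)|^2\big)\le C_0\int_\Sigma|\nabla\psi|^2 .
\end{equation}
This standard extension inequality is invariant under dilations.

Choose $x_0,x_1\in\bar\Omega$ with $c(x_0)=0$ and $c(x_1)=c^*$. Let $m_0$ be given by Proposition \ref{back} with $\Lambda=4c^*(1+C_0)$. There is a truncated open cone $\mathcal C\subset\Omega$, with vertex $x_0$ and unit axis $\mathbf e$, on which $m_0=0$ and whose closure does not contain $x_1$. Let $z_n=x_0+\mathbf e/n$ and $r_n=n^{-3}$. Denote by $K_n,K_n',\Sigma_n$ the images of $K,K',\Sigma$ under $z\mapsto z_n+r_nz$. We consider only $n\ge n_0$, with $n_0$ large. Then the sets $K_n'$ are disjoint and contained in $\mathcal C$.

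Set
\[
\tau_n=n^{1/2},\qquad s_n=\exp(n^{1/4}),\qquad M_n=2k\ln s_n=2kn^{1/4}.
\]
Apply Lemma \ref{support} at $\tau_n$ and add $1/n$ to both coefficients. This gives $A_n,B_n\ge1/n$ with
\begin{equation}\label{AnBn}
A_n+B_n=G(\tau_n)+\frac2n,\qquad G(\tau)\le A_ne^{k(\tau-\tau_n)}+B_ne^{-k(\tau-\tau_n)},\quad\forall\,\tau\in\mathbb R.
\end{equation}
Let $V_n$ be the function \eqref{V} with $M=M_n$, $e^{-P_+}=r_n^2A_n$ and $e^{-P_-}=r_n^2B_n$. These parameters are admissible, since $0\le P_\pm\le7\ln n\le M_n/2$ for $n\ge n_0$. We take $D=+\infty$ in the smooth case and $D=2M_n^2$ in the H\"older case. Define
\[
m=m_0+\sum_{n\ge n_0}m_n,\qquad m_n(x)=\frac1{2s_n}V_n\Big(\frac{x-z_n}{r_n}\Big).
\]

\textbf{Step 2.} Regularity of $m$.

The width of the $n$-th trap satisfies
\[
w^{-2}\le M_n^6e^{(4M_n+2P_+)/(d-1)}\le Cn^Cs_n^{8k/(d-1)}.
\]
If $D=+\infty$, then $\|V_n\|_{C^l}\le C_lM_n^{l+1}\max w^{-2}$ for every $l$, and so
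\[
\|m_n\|_{C^l}\le C_ln^{C_l}s_n^{8k/(d-1)-1}.
\]
The power of $s_n$ does not depend on $l$. For $k<\frac{d-1}8$ these bounds are summable for every $l$, hence $m\in C^\infty(\bar\Omega)$. If $D=2M_n^2$, then $|V_n|\le2M_n^2$, and truncation does not increase the Lipschitz constant. By interpolation,
\[
\|m_n\|_{C^{0,\alpha}}\le Cn^Cs_n^{8k\alpha/(d-1)-1}.
\]
Hence $m\in C^{0,\alpha}(\bar\Omega)$ for $k<\frac{d-1}{8\alpha}$.

\textbf{Step 3.} The lower envelope of the escape rates.

From now on $o(1)$ refers to $s\to+\infty$. On $K_n'$ the function $2sm$ is a rescaled copy of $t_nV_n$, where $t_n=s/s_n$. Let $\gamma_n$ be the function $\gamma$ of the $n$-th trap, and put
\[
\Gamma_n(s)=r_n^{-2}\gamma_n(t_n)=A_ne^{M_n(t_n-1)}+B_ne^{-M_n(t_n-1)},\qquad
\mu(s)=\min\Big\{c^*,\inf_{n\ge n_0}\Gamma_n(s)\Big\}.
\]
Let $\mathcal A=\mathcal A(s)$ be the set of $n\ge n_0$ with $\gamma_n(t_n)<1/M_n$. For $n\in\mathcal A$ we have $s_n>2s/3$ by Proposition \ref{trap} (c). Thus the elements of $\mathcal A$ tend to infinity, uniformly, as $s\to+\infty$. If $n_0$ is large, then $c^*r_n^2<1/M_n$, so $\Gamma_n(s)\le c^*$ implies $n\in\mathcal A$. We claim that
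\begin{equation}\label{muG}
\mu(s)=G(\ln^2s)+o(1).
\end{equation}

Let $\tau=\ln^2s$, so that $k(\tau-\tau_n)=M_n\ln t_n+k\ln^2t_n$. If $\Gamma_n(s)\le c^*$, then $M_n|t_n-1|\le\ln(nc^*)$, whence
\[
k(\tau-\tau_n)-M_n(t_n-1)=O(M_n^{-1}\ln^2n)=o(1).
\]
By \eqref{AnBn}, $\Gamma_n(s)\ge G(\tau)-o(1)$ for all such $n$. As $G\le c^*$, this gives $\mu(s)\ge G(\tau)-o(1)$. Conversely, choose $n$ with $\tau_n\le\tau<\tau_{n+1}$. Then $\tau-\tau_n\to0$, so $M_n(t_n-1)\to0$ and $\Gamma_n(s)=G(\tau_n)+o(1)=G(\tau)+o(1)$. This proves \eqref{muG}.

\textbf{Step 4.} The estimate $\lambda(s)\le\mu(s)+o(1)$.

We know that $\lambda(s)\le c^*$. If $\Gamma_n(s)\le c^*$, then $n\in\mathcal A$. Rescaling the function of Proposition \ref{trap} (c) and using it in \eqref{var}, we get
\[
\lambda(s)\le(1+o(1))\Gamma_n(s)+\sup_{K_n}c=\Gamma_n(s)+o(1),
\]
uniformly in such $n$, because $K_n$ shrinks to $x_0$ and $c(x_0)=0$.

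\textbf{Step 5.} The estimate $\lambda(s)\ge\mu(s)-o(1)$.

Let $\varphi$ be the minimizer in \eqref{var} with $\int_\Omega\varphi^2e^{2sm}=1$, and put
\[
E_n=\int_{K_n}|\nabla\varphi|^2e^{2sm},\qquad E_n'=\int_{\Sigma_n}|\nabla\varphi|^2,\qquad
E_0=\int_{\Omega\setminus\bigcup K_n}|\nabla\varphi|^2e^{2sm}.
\]
Since $m=0$ on $\Sigma_n$, we have $\sum E_n'\le E_0$. Also $E_0+\sum E_n\le c^*$, where all sums run over $n\ge n_0$. Let $v_n\in H_0^1(K_n')$ be obtained from $\varphi$ as in \eqref{ext}, after rescaling, and let $\psi=\varphi-\sum v_n$. By \eqref{ext} the series converges in $H^1(\Omega)$. The function $\psi$ is constant on each $K_n$, and
\begin{equation}\label{energies}
\int|\nabla v_n|^2e^{2sm}\le E_n+C_0E_n',\qquad\int_\Omega|\nabla\psi|^2e^{2sm_0}\le(1+C_0)E_0 .
\end{equation}

Fix $\epsilon\in(0,1)$ and a neighborhood $U$ of $x_1$, disjoint from $\mathcal C$, on which $c\ge c^*-\epsilon$. Put $I=\int_{\Omega\setminus U}\psi^2e^{2sm_0}$. On $K_n'$ we have $\varphi=\psi+v_n$ and $m\le m_0=0$. Elsewhere $\varphi=\psi$ and $m=m_0$. Therefore
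\begin{equation}\label{mass}
\begin{split}
1\le{}&\int_U\varphi^2e^{2sm}+2I+\Big(1+\frac1\epsilon\Big)\sum_{n\in\mathcal A}\int_{K_n'}\psi^2\\
&+2\sum_{n\notin\mathcal A}\int v_n^2e^{2sm}+(1+\epsilon)\sum_{n\in\mathcal A}\int v_n^2e^{2sm}.
\end{split}
\end{equation}
We multiply \eqref{mass} by $\mu(s)\le c^*$ and estimate the five terms in turn.

For the first term, $c^*\int_U\varphi^2e^{2sm}\le\int_\Omega c\varphi^2e^{2sm}+\epsilon$. For the second, \eqref{backineq}, \eqref{energies} and the choice of $\Lambda$ give $2c^*I\le\frac12E_0+\epsilon$ for large $s$.

Since $m_0=0$ on $\mathcal C$, the last bound and \eqref{energies} show that $\psi$ is bounded in $H^1(\mathcal C)$, hence in $L^p(\mathcal C)$ for some $p>2$. The measure of $\bigcup_{n\in\mathcal A}K_n'$ tends to $0$, so the third term is $o(1)$.

For $n\notin\mathcal A$, Proposition \ref{trap} (a) and \eqref{energies} give
\[
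2c^*\int v_n^2e^{2sm}\le2c^*CM_n^2r_n^2(E_n+C_0E_n')\le\tfrac12(E_n+E_n'),
\]
provided $n_0$ is large. This condition on $n_0$ does not involve $s$ or $\epsilon$.

For $n\in\mathcal A$ we use Proposition \ref{trap} (b), together with $\mu\le\Gamma_n$ and $\nabla v_n=\nabla\varphi$ on $K_n$. This gives
\[
\mu(s)\sum_{n\in\mathcal A}\int v_n^2e^{2sm}\le\sum_{n\in\mathcal A}E_n+o(1)\sum_{n\in\mathcal A}(E_n+C_0E_n')=\sum_{n\in\mathcal A}E_n+o(1).
\]

Adding these estimates, we arrive at
\[
\mu(s)\le\int_\Omega c\varphi^2e^{2sm}+E_0+(1+\epsilon)\sum_{n\ge n_0}E_n+2\epsilon+o(1)\le(1+\epsilon)\lambda(s)+2\epsilon+o(1).
\]
As $\epsilon$ is arbitrary, $\lambda(s)\ge\mu(s)-o(1)$. With Step 4 and \eqref{muG}, this proves \eqref{profile}. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $G\in\mathcal G_k$ if and only if $G(\kappa\,\cdot)\in\mathcal G_{\kappa k}$. Hence each of (i) and (ii) implies (iii), by Theorem \ref{quant} (i). If (iii) holds, we apply Theorem \ref{quant} (ii) to $G$ with $\alpha$ small to get (i), and to $G(\kappa\,\cdot)$ with $\kappa$ small to get (ii).
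\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The function $g(\tau)=f(e^{\sqrt\tau})$ satisfies $g'(\tau)\to0$. So Lemma \ref{envelope} applies with $k=\frac1{10}$ and $A=B=g/2$, and Theorem \ref{quant} (ii) provides $m$. For the interval $[a,b]$, take $f(s)=a+(b-a)\sin^2(\ln s)$.

(ii) The function $G$ in Theorem \ref{quant} (i) is Lipschitz by Lemma \ref{support}. Hence, for large $s$, each passage of $\lambda$ from $\ell_1$ to $\ell_2$ increases $\ln^2s$ by at least a fixed amount. On a bounded interval there are finitely many passages, by continuity. Thus $\mathcal N(S)=O(\ln^2S)$. For the lower bound, take $G(\tau)=a+b\sin(\kappa\tau)$ with $0<a-b<\ell_1$ and $\ell_2<a+b<c^*$. Then $G\in\mathcal G_{1/10}$ for small $\kappa$, and Theorem \ref{quant} (ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{dim1}}
Choose $0<a<b<1$ with $c_0:=\min_{[a,b]}c>\int_0^1c$, and let $O=(0,a)\cup(b,1)$. For $i=0,1$ set
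\[
\lambda_i=\min\Big\{\int_O(|\psi'|^2+c\psi^2)+i\big(\psi(a)^2+\psi(b)^2\big):\ \psi\in H^1(O),\ \int_O\psi^2=1\Big\}.
\]
A constant test function gives $\lambda_0<c_0$. Also $\lambda_0<\lambda_1$, because a principal Neumann eigenfunction on an interval does not vanish at the endpoints. Fix $\lambda_0<\ell_1<\ell_2<\min\{\lambda_1,c_0\}$.

\textbf{Step 1.} Construction of $m$.
We choose first $T$, then $\kappa$, sufficiently large. Put $M_n=n^{1-1/p}$ and
\[
m(x)=\sum_{n\ge n_0}(-1)^n\frac{M_n+T}{2s_n}\,\chi\Big(e^{M_n}\Big|x-a-\frac1n\Big|\Big),\qquad a\le x\le\frac{a+b}2 .
\]
Extend $m$ evenly about $\frac{a+b}2$ to $[a,b]$, and by $0$ to $[0,1]$. The $n$-th term is supported in an interval $I_n$ of length $4e^{-M_n}$ and is constant on its middle half $J_n$. For large $n_0$ the $I_n$ are disjoint and lie in $(a,\frac{a+b}2)$. The $C^i$ norm of the $n$-th term is at most $C_i(M_n+T)e^{iM_n}/s_n$. This is summable for all $i$ if $p<2$, and for $i<\kappa$ if $p=2$. Hence $m\in C^l([0,1])$.

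For $j>n$, concavity gives $M_j\ln(s_j/s_n)\ge\kappa(j-n)/2$. Since $1-e^{-z}\ge\frac12\min\{z,1\}$ for $z\ge0$,
\[
\sum_{j>n}\int_{I_j}e^{2s_n|m|}\le4e^T\sum_{j>n}e^{-M_j(1-s_n/s_j)}\le4e^T\Big(\sum_{i\ge1}e^{-\kappa i/4}+\sum_{j>n}e^{-M_j/2}\Big).
\]
For $\kappa$ large this is at most $\frac12e^{-T}$ for all large $n$. Let $a_n=\max J_n$. As $(-1)^nm\ge0$ on $I_n$ and $a_n\to a$, we obtain for large $n$
\begin{equation}\label{oneDest}
\int_a^{a_n}e^{-(-1)^n2s_nm}\le e^{-T},\qquad\int_{J_n}e^{(-1)^n2s_nm}=2e^T.
\end{equation}

\textbf{Step 2.} Odd $n$.
Let $\psi$ be a minimizer for $\lambda_0$. Extend it by the constant $\psi(a)$ from $a$ up to $J_n$, linearly to $0$ across $J_n$, in the same way from $b$, and by $0$ in between. By \eqref{var} and \eqref{oneDest},
\[
\lambda(s_n)\le\lambda_0+(1+c^*)\big(\psi(a)^2+\psi(b)^2\big)e^{-T}<\ell_1
\]
if $T$ is large.

\textbf{Step 3.} Even $n$.
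Let $\varphi$ be the normalized minimizer at $s_n$. By \eqref{oneDest}, there is $x\in J_n$ with $\varphi(x)^2\le\frac12e^{-T}$, and the Cauchy--Schwarz inequality gives $(\varphi(a)-\varphi(x))^2\le c^*e^{-T}$. So $\varphi(a)^2\le(1+2c^*)e^{-T}$, and the same bound holds at $b$. Hence
\[
\lambda(s_n)\ge\lambda_1\int_O\varphi^2+c_0\int_a^b\varphi^2e^{2s_nm}-2(1+2c^*)e^{-T}>\ell_2
\]
if $T$ is large. \qed

\begin{remark}\label{oneD}
For $\Omega=(0,1)$ and $c(x)=x$, no continuous $m$ has $[0,1]$ as the set of limit points of $\lambda(s)$. Suppose first that $m(x')>m(x'')$ for some $x'<x''<1$. A test function which drops from $1$ to $0$ just before $x''$ gives $\limsup\lambda(s)\le x''<1$. Otherwise $m$ is nondecreasing. Then Lemma \ref{hardy}, applied to $\min\{1,2-2x\}\varphi$, gives
\[
\int_0^{1/2}\varphi^2e^{2sm}\le2\int_0^1|\varphi'|^2e^{2sm}+8\int_{1/2}^1\varphi^2e^{2sm},
\]
so that $\lambda(s)\ge1/18$ for all $s>0$. The hypothesis $d\ge2$ in Theorem \ref{main} is therefore necessary.
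\end{remark}

\section{An application}\label{S6}

Consider the logistic model
\begin{equation}\label{log}
\begin{cases}
u_t=\Delta u+2s\nabla m\cdot\nabla u+u(a(x)-u),&x\in\Omega,\ t>0,\\
\nabla u\cdot\mathbf n=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0\ge0,\quad u_0\not\equiv0,
\end{cases}
\end{equation}
with $m$ smooth, $u_0$ continuous, and a H\"older continuous growth rate $a$. Let $\lambda(s)$ be the principal eigenvalue of \eqref{EP} with $c=-a$. If $\lambda(s)<0$, the population persists: all solutions converge to a unique positive steady state. If $\lambda(s)>0$, it goes extinct: all solutions decay exponentially (see \cite[Propositions 3.1--3.3]{CC}). In \cite{BWXZZ} both outcomes were shown to occur for arbitrarily large $s$, in one dimension and under structural conditions on $a$. For $d\ge2$, a change of sign of $a$ is enough, and the outcomes can be prescribed.

\begin{proposition}
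Let $d\ge2$ and let $a$ change sign in $\Omega$. Let $1<s_1<s_2<\cdots$ satisfy $\ln^2s_{n+1}-\ln^2s_n\to+\infty$, and let $\mathcal I$ be any subset of $\mathbb N$. There is $m\in C^\infty(\bar\Omega)$ such that, for all large $n$, the population in \eqref{log} with $s=s_n$ persists if $n\in\mathcal I$ and goes extinct if $n\notin\mathcal I$.
\end{proposition}

\begin{proof}
Here $c_*<0<c^*$. Since the gaps between the numbers $\ln^2s_n$ tend to infinity, there is a $C^1$ function $F$ with values in $[c_*,c^*]$ and $F'\to0$ such that $F(\ln^2s_n)=c_*$ for $n\in\mathcal I$ and $F(\ln^2s_n)=c^*$ for $n\notin\mathcal I$. Apply Corollary \ref{cor} (i) to $f(s)=F(\ln^2s)$.
\end{proof}

For example, with $s_n=1.01^n$, a single smooth potential can reverse the fate of the population at every one percent increase of the advection rate, from some point on. On the other hand, by Corollary \ref{cor} (ii), no potential allows more than $O(\ln^2S)$ passages from $\lambda\le-\epsilon$ to $\lambda\ge\epsilon$ on $[1,S]$, for any fixed $\epsilon>0$.

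\begin{thebibliography}{99}

\bibitem{BWXZZ} X. Bai, Z.-A. Wang, X. Xu, K. Zhang and M. Zhou, Non-convergence of the principal eigenvalue of elliptic operators for large advection, arXiv:2507.04418.

\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv:2311.06475.

\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, \emph{Comm. Math. Phys.} 253 (2005), 451--480.

\bibitem{CLM} S. Cano-Casanova, J. L\'opez-G\'omez and M. Molina-Meyer, Limiting behavior of principal eigenvalues and eigenfunctions for a class of elliptic operators with degenerate large advection, arXiv:2508.16108.

\bibitem{CC} R. S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

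\bibitem{CL} X. Chen and Y. Lou, Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model, \emph{Indiana Univ. Math. J.} 57 (2008), 627--658.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{H} J. Hersch, Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum, \emph{Z. Angew. Math. Phys.} 11 (1960), 387--413.

\bibitem{LLZ} S. Liu, Y. Lou and M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.

\bibitem{PZ} R. Peng and M. Zhou, Effects of large degenerate advection and boundary conditions on the principal eigenvalue and its eigenfunction of a linear second order elliptic operator, \emph{Indiana Univ. Math. J.} 67 (2018), 2523--2568.

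\bibitem{Z} K. Zhang, Regularity effects on the small-diffusion asymptotics of the principal eigenvalue: non-convergence and convergence, arXiv:2610.37259.

\bibitem{Zw} R. Zwanzig, Diffusion past an entropy barrier, \emph{J. Phys. Chem.} 96 (1992), 3926--3930.

\end{thebibliography}
\end{document}
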